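\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\restatedname}{}
\newtheorem*{restated}{\restatedname}
\newenvironment{restate}[2]{\renewcommand{\restatedname}{#1~\ref{#2}}\begin{restated}}{\end{restated}}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=(\arabic*)}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}

\title{The fibrewise spectrum of free projective geometries}
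\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R$ be a finite ring with radical $J$. Reduction modulo $J$ maps the free projective
geometry over $R$ onto the one over $R/J$, so every subgraph $\Gamma$ of the latter has a
preimage $\Gamma(R)$. Lavi found the spectrum of $\Gamma(R)$ when $R$ is a commutative chain
ring and $\Gamma$ is induced on a set of levels. We remove both restrictions. One orthogonal
change of basis, made inside the fibres of the reduction, turns the adjacency matrix into a
direct sum of intervals of the residue geometry, with explicit weights and multiplicities.
The graphs $\Gamma(\Z/p^r)$ and $\Gamma(\F_p[t]/(t^r))$ are isospectral for \emph{every}
subgraph $\Gamma$ of the building of $PGL_d(\F_p)$, and the same holds for two chain rings of
equal length over any common quotient. For arbitrary finite rings we give a necessary and
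sufficient condition for this kind of isospectrality. We also obtain
$p^{4r^3/27-O(r^2)}$ local rings of order $p^r$ whose geometries are isospectral and pairwise
non-isomorphic. The spectral results rest on an exact count of the closed lifts of a closed walk.
\end{abstract}

\section{Introduction}\label{sec:1}

The free direct summands of $R^d$, ordered by inclusion, form the \emph{free projective
geometry} over a finite ring $R$. Over a field this is a spherical building, and over
$\Z/p^r$ or $\F_p[t]/(t^r)$ it is a geodesic sphere in an affine building \cite{KP22}. Lavi
and Parzanchevski \cite{LP25} showed that these two rings give non-isomorphic geometries, and
conjectured that the subgraphs induced on any two ranks are nevertheless isospectral. Lavi
\cite{Lav26} proved this for every set of ranks, by reducing the adjacency matrix over a
commutative chain ring to explicit blocks, one for each irreducible representation of
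$GL_d(R)$ that occurs.

Both geometries map onto the building of $PGL_d(\F_p)$, and the subgraphs treated in
\cite{Lav26} are the preimages of its $GL_d$-invariant induced subgraphs. We show that the
invariance is not needed. There is a block decomposition which respects every fibre of the
reduction map, and it applies to the preimage of an arbitrary subgraph. It exists over every
finite ring, commutative or not.

\subsection{The setting}\label{sec:1.1}

Let $R$ be a finite ring with identity, $J$ its Jacobson radical, $d\ge3$, and $V=R^d$ the
right module of columns. An \textbf{$n$-space} is a direct summand of $V$ isomorphic to $R^n$.
The $n$-spaces form the \textbf{level} $\X_n$, and $\X(R)$ is the graph on
$\X_0\sqcup\dots\sqcup\X_d$ whose edges are the strict inclusions. Its adjacency matrix is
$A_R$, and the \textbf{gap} of an edge is the difference between the ranks of its ends. The
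subgraph induced on a set $S$ of levels is $\X_S(R)$; thus $\X_{m,n}=\X_{\{m,n\}}$ is a
two-level graph and $\mathbb{P}^{d-1}_{fr}(R)=\X_{\{1,\dots,d-1\}}(R)$. A \textbf{chain ring}
of \textbf{length} $r$ is a local ring with $J=\pi R=R\pi$ for some $\pi$, and
$J^r=0\ne J^{r-1}$.

Let $I\subseteq J$ be a two-sided ideal, and put $\bar R=R/I$, $\bar V=\bar R^{\,d}$ and
$\rho=|I|$. Reduction $U\mapsto\bar U$ is a graph homomorphism $\X(R)\to\X(\bar R)$. For a
subgraph $\Gamma$ of $\X(\bar R)$, not necessarily induced, $\Gamma(R)$ consists of the
vertices and edges of $\X(R)$ that are mapped into $\G"amma$.

\begin{definition*}[isospectrality over a quotient]
Suppose that $R/I$ and $R'/I'$ are identified with one ring $\bar R$, where $I$ and $I'$ lie
in the radicals. Then $\X(R)$ and $\X(R')$ are \textbf{isospectral over $\bar R$} if
$OA_RO^{\mathsf T}=A_{R'}$ for an orthogonal matrix $O$ such that $O(U',U)=0$ whenever
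$\bar U'\ne\bar U$.
\end{definition*}

Such an $O$ matches the blocks of $A_R$ and $A_{R'}$ between any two fibres. Hence it
conjugates the adjacency matrices of $\Gamma(R)$ and $\Gamma(R')$ for all $\Gamma$ at once.

\begin{definition*}[segments and blocks]
Let $I=J$. For submodules $Y\subseteq Z$ of $\bar V$, the \textbf{interval} $[Y,Z]$ is the
subgraph of $\X(\bar R)$ induced on the vertices $x$ with $Y\subseteq x\subseteq Z$. A
\textbf{segment} is a connected component of an interval; if $R$ is local, the segments are
the intervals themselves. For a segment $C$ and an integer $\theta\ge1$, the \textbf{block}
$B^{(C,\theta)}$ is the adjacency matrix of $C$ with each edge of gap $k$ given the weight
\[
b_k(\theta)=\bigl(\rho^{\,d-k}/\theta\bigr)^{k/2}.
\]
The matrix $B^{(C,\theta)}|_\Gamma$ is obtained by keeping only the vertices and edges in $\Gamma$.
\end{definition*}

\begin{definition*}[concise characters]
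Let $I=J$, and let $\Omega_{a,b}$ be the character group of the additive group $J^{a\times b}$
of $a\times b$ matrices over $J$. To $\omega\in\Omega_{a,b}$ we attach the right and left modules
\[
K_\omega=\{u\in R^{a\times1}:\omega(uJ^{1\times b})=1\},\qquad
K'_\omega=\{v\in R^{1\times b}:\omega(J^{a\times1}v)=1\},
\]
and the \textbf{index} $\theta(\omega)=[J^{a\times1}:K_\omega\cap J^{a\times1}]$. We call
$\omega$ \textbf{concise} if the images $\bar K_\omega$ and $\bar K'_\omega$ modulo $J$ are both
zero. The number of concise $\omega\in\Omega_{a,b}$ of index $\theta$ is $\nu_{a,b}(\theta)$.
It does not depend on $d$.
\end{definition*}

\subsection{Main results}\label{sec:1.2}

Our first result expresses the spectrum of any preimage in terms of the residue geometry.

\begin{restate}{Theorem}{thm:block}[block decomposition]
Let $R$ be any finite ring and $I=J$. There are integers $\mu(C,\theta)\ge0$, given by
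\eqref{eq:mu}, and an isometry
\[
\ell^2(\X(R))\;\cong\;\bigoplus_{C,\theta}\ell^2(C)^{\oplus\mu(C,\theta)}
\]
which takes $A_R$ to the direct sum of the blocks $B^{(C,\theta)}$, and takes the functions
supported on the fibre over any vertex $x$ to the functions supported at $x$. For every
subgraph $\Gamma$ of $\X(R/J)$,
\[
\Spec\Gamma(R)=\biguplus_{C,\theta}\ \mu(C,\theta)\cdot\Spec\bigl(B^{(C,\theta)}|_\Gamma\bigr).
\]
\end{restate}

\begin{restate}{Theorem}{thm:mult}[multiplicities]
If $R$ is local, $\dim Y=s$ and $\operatorname{codim}Z=g$, then
$\mu([Y,Z],\theta)=\theta^{\,d-g-s}\,\nu_{g,s}(\theta)$.
\end{restate}

When $\Gamma$ is induced on a set of levels the blocks split further. Corollary~\ref{cor:levels}
gives the result for all local rings; for commutative chain rings it is the spectrum found in
\cite{Lav26}. The next theorem strengthens the isospectrality statement \cite[Thm.~7.6(1)]{Lav26}.

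\begin{restate}{Theorem}{thm:chain}[chain rings]
Let $R,R'$ be finite chain rings of the same length $r$, and let $1\le j\le r$. For every
identification $R/J^j=R'/J'^{\,j}=\bar R$, the graphs $\X(R)$ and $\X(R')$ are isospectral over
$\bar R$. In particular $\Gamma(\Z/p^r)$ and $\Gamma(\F_p[t]/(t^r))$ are isospectral for every
subgraph $\Gamma$ of $\X(\F_p)$.
\end{restate}

It is a case of a criterion which holds for all finite rings.

\begin{restate}{Theorem}{thm:crit}[the criterion]
$\X(R)$ and $\X(R')$ are isospectral over $\bar R$ for every $d$ if and only if each pair of
matrices $\bar P,\bar Q$ over $\bar R$ with $\bar P\bar Q=0$ has as many lifts $(P,Q)$ with $PQ=0$
over $R$ as over $R'$.
\end{restate}

Over the residue field of a local ring there is a finite criterion for each single $d$.

\begin{restate}{Theorem}{thm:local}[local rings]
For finite local rings $R,R'$ and a fixed $d$, the following are equivalent.
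\begin{enumerate}
\item $\X_{m,m+1}(R)$ and $\X_{m,m+1}(R')$ are isospectral for $1\le m\le d-2$.
\item The rings have the same order, the same residue order $q$, and the same numbers
$\nu_{g,s}(\theta)$ for $g+s\le d-1$.
\item The rings have the same residue field $\F_q$, and $\X(R)$ and $\X(R')$ are isospectral over it.
\end{enumerate}
\end{restate}

Finally we prove rigidity for all local rings (Theorem~\ref{thm:rigid}), and deduce that
isospectral families can be very large.

\begin{restate}{Corollary}{cor:families}[large isospectral families]
Fix $d$ and a prime $p$. There are $p^{\frac4{27}r^3-O_d(r^2)}$ local rings of order $p^r$
whose geometries are isospectral over $\F_p$, while their graphs $\X_S$ are pairwise
non-isomorphic for each $S\subseteq\{1,\dots,d-1\}$ with $|S|\ge2$.
\end{restate}

The constant $4/27$ is best possible, since there are only $p^{\frac4{27}r^3+O(r^{5/2})}$ rings
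of order $p^r$ \cite{BM22}. For a general $\Gamma$ we do not decide when $\Gamma(R)$ and
$\Gamma(R')$ are isomorphic; this can happen for different rings (Remark~\ref{rem:edge}).

\subsection{Relation to previous work}\label{sec:1.3}

Over commutative chain rings, the case $d=3$ is treated in \cite{KP22}, the graphs $\X_{1,n}$ in
\cite{LP25}, and all the graphs $\X_S$ in \cite{Lav26}, which is the closest work to ours. It
builds on the decomposition of a single level due to Bader and Onn \cite{BO07,BO12} and on the
dimensions computed by Onn and Stokman \cite{OS06}. That route needs the action of $GL_d(R)$,
which does not preserve a general $\Gamma(R)$, and we use none of these results. They are
replaced by Theorem~\ref{thm:lift}: a random lift of a closed walk closes up with the same
probability with which a product of two independent random matrices vanishes.

The other ingredients have classical origins. Lemma~\ref{lem:trace} is a form of the trace
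criterion of Specht and Wiegmann \cite{Spe40,Wie61}. Expansion in additive characters of
matrices over the radical is a standard tool for $GL_d$ over local rings; see \cite{Hil94}.
The harmonic analysis of the subspace lattice \cite{Dun78}, applied to inclusion graphs in
\cite{Lew24}, enters in Corollary~\ref{cor:levels}. Theorem~\ref{thm:rigid} extends the
subgraph rigidity of \cite{LP25} to other rings, following Chow's reconstruction of
Grassmannians \cite{Cho49} and Hall's ternary operation \cite{Hal43}. The rings counted in
Corollary~\ref{cor:families} are those of Kruse and Price \cite{KP70}, with an identity adjoined.

\subsection{Organization}\label{sec:1.4}

After the preliminaries of Section~\ref{sec:2}, we count closed lifts in Section~\ref{sec:3}.
Section~\ref{sec:4} derives the block decomposition and Section~\ref{sec:5} its multiplicities.
The isospectrality theorems are proved in Section~\ref{sec:6}, and non-isomorphism in
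Section~\ref{sec:7}.

\section{Preliminaries}\label{sec:2}

\emph{Lifts.} A bar denotes reduction modulo $I$. A \textbf{random lift} of a matrix over
$\bar R$ is a uniformly distributed matrix over $R$ with that reduction; random lifts
introduced separately are independent. A \textbf{frame} of an $n$-space is a $d\times n$ matrix
whose columns are a basis of it. We write $1$ for an identity matrix and allow matrices with
no rows or no columns. The following is standard. Parts (1) and (2) come from the
Krull--Schmidt theorem and Nakayama's lemma, and (4) is (3) applied in $V/U$ and in $W$.

\begin{fact}\label{fact:lifts}
\begin{enumerate}
\item If $U\subseteq W$ are spaces, every basis of $U$ extends to a basis of $W$.
\item A square matrix is invertible if and only if its reduction is. Hence every lift of a
frame is a frame.
\item Let $U$ lift the $n$-space $x$, and let $V=U\oplus U'$. The lifts of $x$ are the graphs
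of the homomorphisms $U\to U'I$, so there are $\rho^{n(d-n)}$ of them. Each has exactly
$\rho^{n^2}$ frames lifting a given frame of $x$.
\item Let $x\subset y$ have ranks $m$ and $n=m+k$. Each lift $U$ of $x$ lies in $\rho^{k(d-n)}$
lifts of $y$, and each lift $W$ of $y$ contains $\rho^{km}$ lifts of $x$.
\end{enumerate}
\end{fact}

\emph{Counts.} We put $[n]_q=(q^n-1)/(q-1)$, and $\binom nk_q$ is the number of $k$-dimensional
subspaces of $\F_q^{\,n}$. When nonzero, these numbers are congruent to $1$ modulo $q$. If $R$ is
local with residue field $\F_q$, the order of every finite $R$-module is a power of $q$.

\emph{Systems.} All $\ell^2$-spaces are real. A \textbf{system} over $\X(\bar R)$ consists of
Euclidean spaces $H_x$, one for each vertex, and a symmetric operator $A$ on $\bigoplus_xH_x$
whose block $A_{xy}$ vanishes unless $x$ and $y$ are adjacent. Two systems are
\textbf{equivalent} if a direct sum of isometries $H_x\cong H'_x$ conjugates $A$ to $A'$. The
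\textbf{trace} of a system along a closed walk $w=(x_0,\dots,x_t=x_0)$ is
$\tr(A_{x_0x_1}\cdots A_{x_{t-1}x_t})$, read as $\dim H_{x_0}$ if $t=0$.

The fibres of the reduction make $(\ell^2(\X(R)),A_R)$ a system. Its trace along $w$ is the
number $N_R(w)$ of closed walks in $\X(R)$ that reduce to $w$. Isospectrality over $\bar R$
is the equivalence of two such systems.

\begin{lemma}\label{lem:trace}
Two systems are equivalent if and only if they have the same trace along every closed walk.
\end{lemma}

\begin{proof}
Necessity is clear. For sufficiency, consider the tuple formed by $A$ and the orthogonal
projections onto the $H_x$. The trace of any word in this tuple is a sum of traces along closed
walks, so the two tuples define modules over a free algebra with the same character. The modules
are semisimple, as all the operators are symmetric, and so they are isomorphic. If $T$ is an
invertible intertwiner, then $T^{\mathsf T}T$ commutes with the first tuple, and
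$T(T^{\mathsf T}T)^{-1/2}$ is an orthogonal intertwiner. It maps each $H_x$ onto $H'_x$.
\end{proof}

\section{Lifting closed walks}\label{sec:3}

In this section $I$ is any two-sided ideal contained in $J$.

\begin{theorem}[the number of closed lifts]\label{thm:lift}
Let $w=(x_0,\dots,x_t=x_0)$ be a closed walk in $\X(\bar R)$ with gaps $k_1,\dots,k_t$. Let $n$
be the rank of $x_0$ and $h=\frac12\sum_ik_i$, and choose identifications $x_0=\bar R^{\,n}$ and
$\bar V/x_0=\bar R^{\,d-n}$. There are matrices $\bar P\in\bar R^{(d-n)\times h}$ and
$\bar Q\in\bar R^{\,h\times n}$, constructed over $\bar R$ without reference to $R$, such that
\begin{equation}\label{eq:PQ}
\bar P\bar Q=0,\qquad \im\bar P=(x_0+\dots+x_t)/x_0,\qquad \ker\bar Q=x_0\cap\dots\cap x_t,
\end{equation}
and such that, for random lifts $P$ and $Q$,
\begin{equation}\label{eq:lift}
N_R(w)=\rho^{\,n(d-n)}\cdot\Pr(PQ=0)\cdot\prod_{i=1}^t\rho^{\,k_i(d-k_i)/2}.
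\end{equation}
\end{theorem}

\begin{proof}
\emph{The matrices.} Let $n_i$ be the rank of $x_i$, and let
$\bar\Pi\colon\bar V\to\bar R^{\,d-n}$ be the quotient map by $x_0$. We define frames $\bar F_i$
of $x_i$ and matrices $\bar P_i,\bar Q_i$ recursively. Let $\bar F_0$ be any frame of $x_0$, and let
$\bar P_0$ and $\bar Q_0$ be empty, of sizes $(d-n)\times0$ and $0\times n$. At an ascent
$x_{i-1}\subset x_i$, extend $\bar F_{i-1}$ to a frame of $x_i$ by a $d\times k_i$ matrix $\bar E$,
and put
\[
\bar F_i=(\bar F_{i-1}\ \ \bar E),\qquad
\bar P_i=(\bar P_{i-1}\ \ \bar\Pi\bar E),\qquad
\bar Q_i=\bar Q_{i-1}\oplus1_{k_i}.
\]
At a descent $x_{i-1}\supset x_i$, choose a frame $\bar F_i$ of $x_i$. Then
$\bar F_i=\bar F_{i-1}\bar T$ with $\bar T$ left invertible, and we put
\[
\bar P_i=\bar P_{i-1},\qquad \bar Q_i=\bar Q_{i-1}\bar T .
\]
Both steps preserve the identities
\[
\bar\Pi\bar F_i=\bar P_i\bar Q_i,\qquad \im\bar P_i=(x_0+\dots+x_i)/x_0,\qquad
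\bar F_i(\ker\bar Q_i)=x_0\cap\dots\cap x_i .
\]
Since $w$ is closed, the gaps of its ascents add up to $h$. Take $\bar P=\bar P_t$, and let
$\bar Q$ be $\bar Q_t$ rewritten in the chosen basis of $x_0$ instead of $\bar F_t$. Then
\eqref{eq:PQ} holds, and the change of basis does not affect $\Pr(PQ=0)$.

\emph{A random lifted walk.} Fix a lift $U_0$ of $x_0$ and a lift $\Pi\colon V\to R^{d-n}$ of
$\bar\Pi$ with kernel $U_0$. Choose $U_i$ uniformly among the lifts of $x_i$ adjacent to $U_{i-1}$,
and let $F_i$ be a uniformly chosen frame of $U_i$ lifting $\bar F_i$. By Fact~\ref{fact:lifts}(3),
applied in $V/U_{i-1}$ or in $U_{i-1}$, this process can be generated by
\[
F_i=(F_{i-1}\ \ E)\,G\quad\text{at an ascent},\qquad F_i=F_{i-1}T\quad\text{at a descent},
\]
where $E$, $G$ and $T$ are new random lifts of $\bar E$, $1$ and $\bar T$. We claim that
\begin{equation}\label{eq:law}
\Pi F_i\ \text{ is distributed as }\ P_iQ_i,
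\end{equation}
for independent random lifts $P_i,Q_i$ of $\bar P_i,\bar Q_i$. For $i=0$ both sides are zero. Assume
the claim for $i-1$.

At a descent, $\Pi F_i$ is distributed as $P_{i-1}(Q_{i-1}T)$. Each value of $T$ is left
invertible, so right multiplication by it is an affine surjection from the lifts of
$\bar Q_{i-1}$ onto the lifts of $\bar Q_i$. Hence $Q_{i-1}T$ is a random lift of $\bar Q_i$, and it
is independent of $P_{i-1}$.

At an ascent, $P_i=(P_{i-1}\ \ \Pi E)$ is a random lift of $\bar P_i$, because $\Pi$ is a split
surjection. So $\Pi F_i$ is distributed as $P_i(Q_{i-1}\oplus1)G$, with three independent
factors. On the other hand, the lower right corner of a lift of $\bar Q_{i-1}\oplus1$ is
invertible, so every such lift can be written in exactly one way as
\[
Q_i=\begin{pmatrix}1&\alpha\\0&1\end{pmatrix}
\begin{pmatrix}Q_{i-1}&0\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\ \beta&\gamma\end{pmatrix}
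=:G'\,(Q_{i-1}\oplus1)\,G'',
\]
where $Q_{i-1},\alpha,\beta,\gamma$ are arbitrary lifts of $\bar Q_{i-1},0,0,1$. Thus a random lift
$Q_i$ corresponds to independent random lifts of these four matrices. Multiplying a random lift
by a fixed lift of $1$ does not change its distribution. Therefore $P_iQ_i$ is distributed as
\[
P_iQ_iG=(P_iG')\,(Q_{i-1}\oplus1)\,(G''G),
\]
and conditionally on $G'$ and $G''$ this is distributed as $P_i(Q_{i-1}\oplus1)G$. This proves
\eqref{eq:law}.

\emph{The count.} Since $|U_t|=|U_0|$, the lifted walk is closed exactly when $\Pi F_t=0$. By
\eqref{eq:law} this has probability $\Pr(PQ=0)$. By Fact~\ref{fact:lifts}(4), at an ascent and at a
descent alike, the number of choices for $U_i$ is $\rho$ to the power
\[
\tfrac12\bigl(k_i(d-k_i)+n_i(d-n_i)-n_{i-1}(d-n_{i-1})\bigr).
\]
The last two terms telescope to zero along $w$. Multiplying by the $\rho^{n(d-n)}$ choices of
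$U_0$ gives \eqref{eq:lift}.
\end{proof}

\section{The block decomposition}\label{sec:4}

In this section and the next $I=J$, so that $\bar R$ is semisimple. We expand $\Pr(PQ=0)$ in
characters, and find that each character contributes the trace of one block.

\begin{lemma}\label{lem:char}
Let $\bar P\in\bar R^{\,a\times h}$ and $\bar Q\in\bar R^{\,h\times b}$ satisfy $\bar P\bar Q=0$, and
let $\omega\in\Omega_{a,b}$. For random lifts $P,Q$, the mean of $\omega(PQ)$ is
$\theta(\omega)^{-h}$ if the columns of $\bar P$ lie in $\bar K_\omega$ and the rows of $\bar Q$ lie
in $\bar K'_\omega$. Otherwise it is $0$.
\end{lemma}

\begin{proof}
Fix $P$, and write $Q=Q_0+X$ with $X$ uniform in $J^{h\times b}$. The character
$X\mapsto\omega(PX)$ is trivial exactly when all columns of $P$ lie in $K_\omega$. So the mean over
$Q$ is $\omega(PQ_0)$ for such $P$, and $0$ for all other $P$. In particular the total mean vanishes
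unless the columns of $\bar P$ lie in $\bar K_\omega$. Symmetrically, it vanishes unless the rows
of $\bar Q$ lie in $\bar K'_\omega$.

Suppose that both conditions hold, and choose $Q_0$ with rows in $K'_\omega$. All columns of $P$
lie in $K_\omega$ with probability $\theta(\omega)^{-h}$, so it remains to show that
$\omega(PQ_0)=1$ in that event. As $\bar R$ is semisimple, there is a projection of $\bar R^{\,h}$
onto $\im\bar Q$; let $\varepsilon\in R^{h\times h}$ lift it. Then $P\varepsilon$ and
$(1-\varepsilon)Q_0$ have entries in $J$. By the definitions of $K'_\omega$ and $K_\omega$,
\[
\omega(PQ_0)=\omega\bigl((P\varepsilon)\,Q_0\bigr)\cdot\omega\bigl(P\,((1-\varepsilon)Q_0)\bigr)=1.
\qedhere
\]
\end{proof}

Let $x$ be a vertex of $\X(\bar R)$ of rank $n$, and identify $x=\bar R^{\,n}$ and
$\bar V/x=\bar R^{\,d-n}$. For $\omega\in\Omega_{d-n,n}$, let $Y_\omega\subseteq x$ be the common
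kernel of the rows in $\bar K'_\omega$, and define $Z_\omega\supseteq x$ by $Z_\omega/x=\bar K_\omega$.
Let $C_\omega$ be the component of $x$ in $[Y_\omega,Z_\omega]$. For a segment $C$ containing $x$, put
\begin{equation}\label{eq:mu}
\mu_x(C,\theta)=\#\{\omega\in\Omega_{d-n,n}:\ C_\omega=C,\ \theta(\omega)=\theta\}.
\end{equation}
A change of the two identifications lifts to $R$ and permutes the characters accordingly, so
it does not affect this number.

\begin{lemma}\label{lem:mu}
The number $\mu_x(C,\theta)$ is the same for all $x\in C$; call it $\mu(C,\theta)$. For every closed
walk $w$ with gaps $k_1,\dots,k_t$,
\begin{equation}\label{eq:trace}
N_R(w)=\sum_{C\supseteq w}\ \sum_\theta\ \mu(C,\theta)\prod_{i=1}^tb_{k_i}(\theta).
\end{equation}
\end{lemma}

\begin{proof}
Let $w$ start at $x$, and take $\bar P,\bar Q$ from Theorem~\ref{thm:lift}. The product $PQ$ lies in
$J^{(d-n)\times n}$, so by orthogonality of characters $\rho^{n(d-n)}\Pr(PQ=0)$ is the sum over
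$\omega\in\Omega_{d-n,n}$ of the means of $\omega(PQ)$. By \eqref{eq:PQ}, the columns of $\bar P$
lie in $\bar K_\omega$ if and only if $\sum_ix_i\subseteq Z_\omega$. Over a semisimple ring, a
submodule of $\bar R^{1\times n}$ is the annihilator of its common kernel. So the rows of $\bar Q$
lie in $\bar K'_\omega$ if and only if $Y_\omega\subseteq\bigcap_ix_i$. Together, the two
conditions say that $w$ lies in $C_\omega$. Since
$\theta^{-h}\prod_i\rho^{k_i(d-k_i)/2}=\prod_ib_{k_i}(\theta)$, Lemma~\ref{lem:char} and
\eqref{eq:lift} give \eqref{eq:trace} with $\mu_x$ in place of $\mu$.

As segments are connected, it suffices to compare $\mu_x$ and $\mu_y$ for adjacent $x,y$, say
with gap $k$. Suppose that $\mu_x(C,\cdot)\ne\mu_y(C,\cdot)$ for some segment $C$ containing both,
and take $C$ maximal with this property. Let $w$ be a closed walk from $x$ whose vertex set is that
of $C$, let $2h$ be the sum of its gaps, and append to it $j$ round trips $x,y,x$. The number of
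closed lifts is unchanged when the resulting walk is rotated so as to start at $y$. Subtract the
two expressions for it. The segments larger than $C$ cancel, which leaves
\[
\sum_\theta\bigl(\mu_x(C,\theta)-\mu_y(C,\theta)\bigr)\,\theta^{-h-jk}=0\qquad(j=0,1,2,\dots).
\]
The numbers $\theta^{-k}$ are distinct, so by Vandermonde's determinant every coefficient
vanishes. This is a contradiction.
\end{proof}

\begin{theorem}[block decomposition]\label{thm:block}
For any finite ring $R$, the system $(\ell^2(\X(R)),A_R)$ over $\X(R/J)$ is equivalent to the
direct sum, over all $C$ and $\theta$, of $\mu(C,\theta)$ copies of $(\ell^2(C),B^{(C,\theta)})$.
For every subgraph $\Gamma$ of $\X(R/J)$,
\[
\Spec\Gamma(R)=\biguplus_{C,\theta}\ \mu(C,\theta)\cdot\Spec\bigl(B^{(C,\theta)}|_\Gamma\bigr).
\]
\end{theorem}

\begin{proof}
Regard $(\ell^2(C),B^{(C,\theta)})$ as a system, with $H_x=\mathbb{R}$ for $x\in C$ and $H_x=0$
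otherwise. Its trace along $w$ is $\prod_ib_{k_i}(\theta)$ if $w$ lies in $C$, and $0$ if not. So
the equivalence follows from \eqref{eq:trace} and Lemma~\ref{lem:trace}. An equivalence persists
when, on both sides, we delete the $H_x$ with $x\notin\Gamma$ and replace by zero the blocks on
the edges outside $\Gamma$. This gives the spectrum.
\end{proof}

\section{Multiplicities}\label{sec:5}

In this section $R$ is local, with residue field $\F_q$.

\begin{theorem}[multiplicities]\label{thm:mult}
If $\dim Y=s$ and $\operatorname{codim}Z=g$, then
$\mu([Y,Z],\theta)=\theta^{\,d-g-s}\,\nu_{g,s}(\theta)$.
\end{theorem}

\begin{proof}
Put $D=d-g-s$ and evaluate \eqref{eq:mu} at $x=Y$, in coordinates in which $Z/Y$ is spanned by
the last $D$ standard vectors of $\F_q^{\,g+D}$. Then $\mu=\mu([Y,Z],\theta)$ is the number of
$\omega\in\Omega_{g+D,s}$ of index $\theta$ with $\bar K'_\omega=0$ and $\bar K_\omega=Z/Y$. Let $F$
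be a random lift of the standard frame of $Z/Y$. For each of these characters, the columns of $F$
lie in $K_\omega$ with probability $\theta^{-D}$. So on average $\mu\theta^{-D}$ of them have this
property.

Now fix $F$. After a change of basis congruent to $1$, its columns are the last $D$ standard
vectors. They lie in $K_\omega$ exactly when $\omega$ depends only on the first $g$ rows, that is,
when it comes from some $\omega_0\in\Omega_{g,s}$. In that case $K_\omega=K_{\omega_0}\oplus R^D$,
$K'_\omega=K'_{\omega_0}$ and $\theta(\omega)=\theta(\omega_0)$. So $\omega$ is among the characters
counted by $\mu$ if and only if $\omega_0$ is concise of index $\theta$. Hence
$\mu\theta^{-D}=\nu_{g,s}(\theta)$.
\end{proof}

Note that $\nu_{g,s}=0$ when exactly one of $g,s$ is zero, while $\Omega_{0,0}$ consists of one
concise character, of index $1$.

To treat sets of levels we use the classical decomposition of the lattice of subspaces of
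$\F_q^{\,D}$; see \cite{Dun78}, or the case $r=1$ of \cite{Lav26}. Its $\ell^2$-space is an orthogonal
sum of subspaces invariant under all the inclusion matrices and their transposes. For each
$0\le e\le D/2$ there are $\binom De_q-\binom D{e-1}_q$ summands with an orthonormal basis
$\psi_e,\dots,\psi_{D-e}$, where $\psi_n$ is supported on level $n$. The inclusion matrix has the
entry $\bigl(q^{ek}\binom{n-e}k_q\binom{D-e-m}k_q\bigr)^{1/2}$ between $\psi_m$ and $\psi_n$, where
$k=n-m>0$.

\begin{corollary}[sets of levels]\label{cor:levels}
The spectrum of $\X_S(R)$ is a union indexed by $\theta\ge1$ and by $g,s,e\ge0$ with
$D=d-g-s\ge2e$. The corresponding term is the spectrum of the symmetric matrix $L$ indexed by
$S\cap[s+e,\,d-g-e]$, with zero diagonal and
\begin{equation}\label{eq:ladder}
L_{mn}=\left(\Bigl(\frac{\rho^{\,d-k}q^e}{\theta}\Bigr)^{k}
\binom{n-s-e}{k}_q\binom{d-g-e-m}{k}_q\right)^{1/2}\qquad(k=n-m>0),
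\end{equation}
taken with multiplicity
$\nu_{g,s}(\theta)\,\theta^D\binom ds_q\binom{d-s}g_q\bigl(\binom De_q-\binom D{e-1}_q\bigr)$.
\end{corollary}

\begin{proof}
There are $\binom ds_q\binom{d-s}g_q$ intervals with given $g$ and $s$. Each is the subspace lattice
of $\F_q^{\,D}$ with the levels shifted by $s$, and the weights of its blocks depend only on the
gap. Apply the decomposition above to each block of Theorem~\ref{thm:block}, and use
Theorem~\ref{thm:mult}.
\end{proof}

\begin{remark}[commutative chain rings]\label{rem:chain}
Let $R$ be a commutative chain ring of length $r\ge2$, and let $\chi$ be a character of $J$ which is
nontrivial on $J^{r-1}$. The elements of $\Omega_{g,s}$ are $X\mapsto\chi(\tr\xi X)$, where $\xi$ runs
over the $s\times g$ matrices over $R/J^{r-1}$. Such a character is concise exactly when $g=s$ and
$\im\xi\cong\bigoplus_{i=1}^sR/J^{\lambda_i-1}$ with $2\le\lambda_i\le r$, and its index is then
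$q^{\sum_i(\lambda_i-2)}$. The matrix \eqref{eq:ladder} becomes the block of \cite{Lav26} for the
signature $(\lambda_1,\dots,\lambda_s,1^e)$.
\end{remark}

As an example, let $d=3$ and let $\Gamma$ be any subgraph of the point--line graph over $\F_q$,
with $E$ edges. The nonzero eigenvalues of $\Gamma(R)$ are those of $\Gamma$ multiplied by $\rho$,
together with $\pm\rho/\sqrt\theta$, each taken $E\,\theta\,\nu_{1,1}(\theta)$ times. For $\Z/8$ we
have $\nu_{1,1}(1)=1$ and $\nu_{1,1}(2)=2$, while for $\F_2[x,y]/(x,y)^2$ all three concise characters
have index $1$. Over the Fano plane the two spectra are
\[
\pm12,\ (\pm\sqrt{32})^{6},\ (\pm4)^{21},\ (\pm\sqrt8)^{84}
\qquad\text{and}\qquad
\pm12,\ (\pm\sqrt{32})^{6},\ (\pm4)^{63},\ 0^{84},
\]
with exponents denoting multiplicities. So outside chain rings, $q$ and $|R|$ do not determine the
spectrum.

\section{Isospectral geometries}\label{sec:6}

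\subsection{Over a common quotient}\label{sec:6.1}

Let $R/I=R'/I'=\bar R$, with $I$ and $I'$ contained in the radicals. For nonempty matrices over
$\bar R$ with $\bar P\bar Q=0$, let $z_R(\bar P,\bar Q)$ be the number of lifts $(P,Q)$ to $R$ with $PQ=0$.

\begin{theorem}[the criterion]\label{thm:crit}
$\X(R)$ and $\X(R')$ are isospectral over $\bar R$ for every $d$ if and only if $z_R=z_{R'}$.
\end{theorem}

\begin{proof}
Suppose that $z_R=z_{R'}$. For $1\times1$ matrices $z_R(1,0)=|I|$, so $|I|=|I'|$, and the
probabilities $\Pr(PQ=0)$ agree as well. By Theorem~\ref{thm:lift}, $N_R(w)=N_{R'}(w)$ for all
closed walks $w$, and Lemma~\ref{lem:trace} applies.

Conversely, suppose that $N_R=N_{R'}$ for every $d$. Walks of length $0$ show that $|I|=|I'|$. Given
$\bar P\in\bar R^{\,a\times h}$ and $\bar Q\in\bar R^{\,h\times b}$ with $\bar P\bar Q=0$, take
$\bar V=\bar R^{\,b}\oplus\bar R^{\,h}\oplus\bar R^{\,a}$ and the closed walk
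$w\colon x_0\subset x_1\supset x_2\subset x_3\supset x_0$, where
\[
x_0=\{(u,0,0)\},\quad x_1=\{(u,v,0)\},\quad x_2=\{(u,\bar Qu,0)\},\quad x_3=\{(u,v,\bar Pv)\}.
\]
Any lift $U_0\subset U_1$ of the first edge becomes the standard one after a change of basis
congruent to $1$. The lifts $U_2\subset U_1$ of $x_2$ and $U_3\supset U_0$ of $x_3$ then correspond to
the lifts $Q$ and $P$, and $U_2\subset U_3$ if and only if $PQ=0$. Hence
$N_R(w)=\rho^{\,b(h+a)+ha}z_R(\bar P,\bar Q)$, and likewise for $R'$.
\end{proof}

\begin{theorem}[chain rings]\label{thm:chain}
Let $R,R'$ be finite chain rings of the same length $r$, and let $1\le j\le r$. For every
identification $R/J^j=R'/J'^{\,j}=\bar R$, the graphs $\X(R)$ and $\X(R')$ are isospectral over
$\bar R$. In particular $\Gamma(\Z/p^r)$ and $\Gamma(\F_p[t]/(t^r))$ are isospectral for every
subgraph $\Gamma$ of $\X(\F_p)$.
\end{theorem}

\begin{proof}
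We check that $z_R=z_{R'}$. Let $\bar P$ be $a\times h$ and $\bar Q$ be $h\times b$. Given a lift $P$,
let $\overline{\ker P}$ be the image of $\ker P$ in $\bar R^{\,h}$. The number of lifts $Q$ with
$PQ=0$ is $\bigl(|\ker P|/|\overline{\ker P}|\bigr)^b$ if the columns of $\bar Q$ lie in
$\overline{\ker P}$, and $0$ otherwise. As $|R|=|R'|$, it suffices to show that, for $P$ uniform in
$R^{a\times h}$, the distribution of the triple
\begin{equation}\label{eq:triple}
\bigl(\bar P,\ \overline{\ker P},\ |\ker P|\bigr)
\end{equation}
is the same for both rings.

Choose generators $\pi,\pi'$ of $J,J'$ with the same image in $\bar R$. For $j=1$ any generators
will do, and for $j\ge2$ any lift of $\bar\pi$ generates $J'$. The matrix $P$ has a Smith form
$\Delta$, whose diagonal entries are powers of $\pi$, and the distribution of the exponents depends
only on $a,b$-independent data, namely the size of $P$, the residue order $q$ and $r$. Indeed, given that
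$P$ has rank $c$ modulo $J$, elimination brings it to the form $1_c\oplus P_1\pi$, where the Schur
complement $P_1\pi$ is a uniform matrix over $J$. Thus $P_1$ is uniform over the chain ring
$R/J^{r-1}$. Since $R\pi=\pi R$, row and column operations on $P_1$ can be carried out on $P_1\pi$,
and induction on $r$ applies.

So $P$ is distributed as $G\Delta H$, where $G\in GL_a(R)$ and $H\in GL_h(R)$ are uniform and
$G,H,\Delta$ are independent. The triple \eqref{eq:triple} becomes
\[
\bigl(\bar G\bar\Delta\bar H,\ \bar H^{-1}\,\overline{\ker\Delta},\ |\ker\Delta|\bigr).
\]
Here $\bar G$ and $\bar H$ are uniform invertible matrices over $\bar R$. The kernel of $\pi^c$ on $R$
is $J^{r-c}$, so $\bar\Delta$, $\overline{\ker\Delta}$ and $|\ker\Delta|$ are the same functions of the
exponents for both rings. The two distributions therefore agree.
\end{proof}

\subsection{Over the residue field}\label{sec:6.2}

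\begin{theorem}[local rings]\label{thm:local}
For finite local rings $R,R'$ and a fixed $d$, the following are equivalent.
\begin{enumerate}
\item $\X_{m,m+1}(R)$ and $\X_{m,m+1}(R')$ are isospectral for $1\le m\le d-2$.
\item The rings have the same order, the same residue order $q$, and the same numbers
$\nu_{g,s}(\theta)$ for $g+s\le d-1$.
\item The rings have the same residue field $\F_q$, and $\X(R)$ and $\X(R')$ are isospectral over it.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (2). By Theorems~\ref{thm:block} and \ref{thm:mult}, the two systems have the same blocks on
all intervals with more than one vertex. A block on a single vertex is zero, and the number of such
blocks at each vertex is then fixed by the size of the fibre. This gives (3), which implies (1).

It remains to recover the data in (2) from the spectra in (1). By Corollary~\ref{cor:levels}, the
squares of the positive eigenvalues of $\X_{m,m+1}(R)$ are
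\[
\rho^{\,d-1}q^e\theta^{-1}\,[m+1-s-e]_q\,[d-g-e-m]_q\qquad(s+e\le m\le d-g-e-1),
\]
with the multiplicities stated there. For $m=1$, the terms with $g=s=0$ are
$\rho^{d-1}[2]_q[d-1]_q$ and $\rho^{d-1}q[d-2]_q$. All other terms have $s=1$, $e=0$ and $g\ge1$, and
are at most $\rho^{d-1}[d-2]_q$. So the ratio of the two largest values is
\[
q+1+\frac{q+1}{q\,[d-2]_q}.
\]
Its integer part is $q+2$ if $d=3$ and $q+1$ if $d\ge4$. This determines $q$, and then the largest
value determines $\rho$.

We now find $\nu_{g,s}$ for $g+s\le d-1$ by induction on $s$. The cases $s=0$ and $g=0$ are
trivial, so let $1\le s\le d-2$ and take $m=s$. Remove the eigenvalues coming from intervals whose
bottom has dimension less than $s$; these are known by induction. The remaining values are
$\rho^{d-1}\theta^{-1}[d-g-s]_q$ with $g+s\le d-1$, each with multiplicity a known positive
multiple of $\nu_{g,s}(\theta)$. Distinct pairs $(g,\theta)$ give distinct values, because $\rho$ and
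$\theta$ are powers of $q$ and $[d-g-s]_q$ is prime to $q$. This determines $\nu_{g,s}(\theta)$.
\end{proof}

\section{Non-isomorphic geometries}\label{sec:7}

Let $R$ be local. Two $n$-spaces $W,W'$ are \textbf{linked} if $W/(W\cap W')\cong R$, that is, if
$W\cap W'$ is an $(n-1)$-space. Equivalently, $W+W'$ is an $(n+1)$-space. Indeed, a vector with
entries in $J$ is killed by the last nonzero power of $J$, so every free submodule of rank one
of $V/W'$ is a summand. Passing to annihilators gives an isomorphism
$\X(R)\cong\X(R^{\mathrm{op}})$ which exchanges the levels $n$ and $d-n$ and preserves linkage.

\begin{theorem}[rigidity]\label{thm:rigid}
Let $R,R'$ be finite local rings with the same order and residue order, and let
$S\subseteq\{1,\dots,d-1\}$ with $|S|\ge2$. If $\X_S(R)\cong\X_S(R')$, then $R'$ is isomorphic to $R$
or to $R^{\mathrm{op}}$.
\end{theorem}

\begin{proof}
\emph{Levels.} The maximal cliques of $\X_S$ are the chains with one member on each level. The
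group $GL_d(R)$ is transitive on them. It is generated by the diagonal matrices and the elementary
matrices in positions $(i,i\pm1)$, each of which moves at most one member of the standard chain.
So any two maximal cliques are joined by a sequence of exchanges of one vertex, and an isomorphism
must map levels to levels. Two levels are consecutive in $S$ exactly when the vertices on them
that are adjacent to all the other members of a maximal clique do not form a complete bipartite
graph. Hence the order of the levels is preserved or reversed.

Put $m=\min S$ and $n=\max S$. If the order is reversed then $|\X_m|=|\X_n|$, which forces $m+n=d$,
as $|\X_n|=\binom dn_q\rho^{n(d-n)}$. In that case we replace $R'$ by its opposite. We thus have an
isomorphism $\X_{m,n}(R)\to\X_{m,n}(R')$ preserving the levels, and we show that $R\cong R'$.

\emph{Lowering $n$.} For $W,W'\in\X_n$, put $N=W/(W\cap W')$ and $g=\dim N/NJ$. The image of
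$W\cap W'$ in $\bar W$ has dimension $n-g$, and each of its vectors has $\rho^nq^g/|N|$ lifts in
$W\cap W'$. By Fact~\ref{fact:lifts}(3), the number of common neighbours of $W$ and $W'$ is
\[
\binom{n-g}{m}_q\Bigl(\frac{\rho^{\,n-m}q^g}{|N|}\Bigr)^{m}.
\]
When it is nonzero, its part prime to $q$ determines $g$, and then it determines $|N|$. The pair is
linked exactly when $g=1$ and $|N|=|R|$, so the graph recognizes linked pairs. If $n-1>m$, the sets
of common neighbours of linked pairs are in bijection with the $(n-1)$-spaces. Thus $\X_{m,n}$
determines $\X_{m,n-1}$, and we may assume $n=m+1$. By duality, the graph also recognizes linked
pairs of $m$-spaces. The unique common neighbour of a linked pair is its sum or its intersection.

\emph{Lowering $m$.} Call three pairwise linked $m$-spaces $U_0,U_1,U_2$ a \textbf{triangle} if
$U_0+U_1$ and $U_0+U_2$ are linked. These two sums then meet in $U_0$, so $T=U_1\cap U_2$ lies in
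$U_0$. Hence the triangles are the triples of $m$-spaces that contain an $(m-1)$-space $T$ and whose
reductions are independent in $\bar V/\bar T$. Every $T$ occurs, as $m\le d-2$. The three planes
$(\bar U_i+\bar U_j)/\bar T$ have zero intersection, so an $m$-space contains $T$ exactly when it forms
a triangle with two of $U_0,U_1,U_2$. For $m\ge2$ this recovers $\X_{m-1,m}$ from $\X_{m,m+1}$. We may
therefore assume $(m,n)=(1,2)$.

\emph{The ring.} Let $f$ be the isomorphism, let $e_0,e_1,e_2$ be part of a basis of $V$, and put
$U_i=e_iR$ and $\langle a,b\rangle=(e_0+e_1a+e_2b)R$. The $f(U_i)$ form a triangle. We can choose
their generators so that, in the same notation over $R'$, $f$ fixes $\langle1,0\rangle$ and
$\langle0,1\rangle$. The $1$-spaces in $U_0+U_1$ that are linked to $U_1$ are the $\langle a,0\rangle$.
So $f\langle a,0\rangle=\langle\varphi(a),0\rangle$ for a bijection $\varphi\colon R\to R'$ with
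$\varphi(0)=0$ and $\varphi(1)=1$. Now
\begin{align*}
\langle a,b\rangle&=(\langle a,b'\rangle+U_2)\cap(\langle a',b\rangle+U_1),\\
\langle a,a\rangle&=(\langle a,0\rangle+U_2)\cap(U_0+\langle1,1\rangle),\\
(e_1+e_2a)R&=(U_0+\langle1,a\rangle)\cap(U_1+U_2),\\
\langle c,ac+b\rangle&=\bigl(\langle0,b\rangle+(e_1+e_2a)R\bigr)\cap(\langle c,0\rangle+U_2).
\end{align*}
Every sum and intersection here is of a linked pair, so it commutes with $f$. The first two
identities give $f\langle a,b\rangle=\langle\varphi(a),\varphi(b)\rangle$. The last two then give
$\varphi(ac+b)=\varphi(a)\varphi(c)+\varphi(b)$, so $\varphi$ is a ring isomorphism.
\end{proof}

\begin{corollary}[large isospectral families]\label{cor:families}
Fix $d$ and a prime $p$. There are $p^{\frac4{27}r^3-O_d(r^2)}$ local rings of order $p^r$
whose geometries are isospectral over $\F_p$, while their graphs $\X_S$ are pairwise
non-isomorphic for each $S\subseteq\{1,\dots,d-1\}$ with $|S|\ge2$.
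\end{corollary}

\begin{proof}
Put $b=\lfloor(r-1)/3\rfloor$ and $a=r-1-b$. Each bilinear map $\F_p^a\times\F_p^a\to\F_p^b$ makes
$\F_p\oplus\F_p^a\oplus\F_p^b$ a local $\F_p$-algebra with radical $J=\F_p^a\oplus\F_p^b$, in which
$\F_p^b$ annihilates $J$ on both sides. There are $p^{a^2b}=p^{\frac4{27}r^3-O(r^2)}$ such maps. An
isomorphism or anti-isomorphism is a linear bijection, so at most $2p^{r^2}$ of them give a
prescribed ring or its opposite.

Condition (2) of Theorem~\ref{thm:local} involves $O_d(r)$ numbers, since $\theta$ is a power of $p$
not exceeding $p^{dr}$, and each number is at most $p^{d^2r}$. So the rings fall into at most
$p^{O_d(r^2)}$ classes under isospectrality over $\F_p$. In a largest class, keep one ring of each
type up to isomorphism and anti-isomorphism, and apply Theorem~\ref{thm:rigid}.
\end{proof}

\begin{remark}\label{rem:edge}
Rigidity does not extend to every $\Gamma$. If $R$ is local with $J^2=0$ and $\Gamma$ is one edge, of
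ranks $m<n$, then $\Gamma(R)$ is a disjoint union of $\rho^{m(d-n)}$ complete bipartite graphs with
the degrees of Fact~\ref{fact:lifts}(4). It is the same graph for $\Z/p^2$ and $\F_p[t]/(t^2)$.
\end{remark}

\medskip
\noindent{\small\emph{Corrections.} In Section~\ref{sec:1.1}, the definition of $\Gamma(R)$ should end
``mapped into $\Gamma$''. In the proof of Theorem~\ref{thm:chain}, read ``the distribution of the
exponents depends only on the size of $P$, the residue order $q$ and $r$''.}
\end{document}
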